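\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DM}{\mathit{DM}}
\newcommand{\dd}{\mathrm{d}}

\title{Multivariate Hahn polynomials as posterior mixtures of Jacobi
polynomials: a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Griffiths and Span\`o that
multivariate Hahn polynomials are posterior mixtures of Jacobi polynomials
on the simplex. The posterior mean of a Jacobi polynomial of degree $k$ is
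zero for every sample of size less than $k$, and these zeros determine it:
up to a constant, it is the homogeneous form of the polynomial with powers
replaced by falling factorials. Orthogonality, norms, the product formula
and the Bernstein--B\'ezier expansion are read off from this identity.
\end{abstract}

\section{Introduction}

This paper is about the link between polynomials orthogonal on the Dirichlet
distribution $D_\alpha$ (multivariate Jacobi polynomials) and those
orthogonal on the Dirichlet-multinomial distribution $\DM_\alpha$
(multivariate Hahn polynomials). The central result of Griffiths and Span\`o
\cite[Proposition 5.2]{GS11} concerns the posterior mixtures
\[
\tilde q_n^\alpha(r;|r|)=\int R_n^\alpha(x)\,D_{\alpha+r}(\dd x)
\]
of the Jacobi polynomials $R_n^\alpha$. It says that they form an orthogonal
polynomial system for $\DM_\alpha$, gives their norms, and factorizes them
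into one-dimensional Hahn polynomials.

We will derive all of this from one identity. If $P(x)=\sum_{|m|=k}c_mx^m$ is
orthogonal under $D_\alpha$ to the polynomials of degree less than $k$, then
\begin{equation}\label{key}
\sum_{|m|=k}c_m\,(\alpha+r)_{(m)}=\sum_{|m|=k}c_m\,r_{[m]},
\end{equation}
with rising factorials on the left and falling factorials on the right. The
identity holds because the two sides have the same terms of degree $k$ and
both vanish when $r\in\N^d$ and $|r|<k$. The left side is a multiple of the
posterior mean of $P$, and the right side is a multiple of an unbiased
estimator of $P$. From this we will obtain (1) the Bernstein--B\'ezier
expansion of $P$, by taking an expectation; (2) orthogonality and norms, by
taking a second one; (3) the product formula, by substitution.

Earlier proofs follow two routes. The first, taken in \cite{GS11}, fixes the
sample size and follows leading terms through the two conditional
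expectations of the Dirichlet-multinomial model. The same idea diagonalizes
the Gibbs samplers of Diaconis, Khare and Saloff-Coste \cite{DKS08}; see
\cite{KZ09} for the multivariate sampler. This route reaches orthogonality
quickly, but leaves the lower-order terms unknown. To get the product
formula, one must then identify the one-dimensional mixtures through the
orthogonality and norms of the classical Hahn polynomials, and afterwards
factorize the posterior integral. The Bernstein--B\'ezier expansion, also
found in \cite{W06,S07}, takes a further orthogonal expansion. The second
route starts from the generating function and the orthogonality relations of
Karlin and McGregor \cite{KMG75}. Xu \cite[Section 3]{Xu15} deduces the
integral representation from these, by expanding monomials in monic Jacobi
polynomials.

The proof below uses all sample sizes at once, and so determines the mixture
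exactly at the first step. It needs no property of Hahn polynomials other
than their definition, no hypergeometric summation, no factorization of the
posterior integral and no orthogonal expansion.

The identity (\ref{key}) is not itself new. It follows by combining two
formulae of \cite[Section 3]{Xu15}, and it is closely related to Peccati's
description of the Dirichlet chaos by degenerate $U$-statistics \cite{Pe08}.
What we believe to be new is its direct proof, and the derivation of the
theorem from it. Recognizing a polynomial by its top-degree terms and its
lattice zeros is a standard device for shifted symmetric polynomials
\cite{KS96,OO97}. Last and Picker \cite[Section 3]{LP26} use a related
induction on the number of observations to prove completeness of the
Dirichlet chaos.

Sections \ref{sec:dist} and \ref{sec:jac} recall the classical distributions
and polynomials that enter the statement. The whole proof is in Section
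\ref{sec:hahn}. The companion results of \cite{GS11} on infinite-dimensional
and Meixner systems are recovered in Remark \ref{rem:gem} and Section
\ref{sec:meix}; the main proof does not use them.

\section{Distributions on the simplex}\label{sec:dist}

Let $\N=\{0,1,\ldots\}$ and $d\ge2$. For a vector $v$ we write $|v|$ for the
sum of its coordinates and $\bar v_j=\sum_{i>j}v_i$ for its tail sums, so that
$\bar v_0=|v|$. Rising and falling factorials are
\[
(a)_{(k)}=a(a+1)\cdots(a+k-1),\qquad a_{[k]}=a(a-1)\cdots(a-k+1).
\]
For vectors, $x^m$, $m!$, $(v)_{(m)}$ and $v_{[m]}$ denote products over the
coordinates.

Fix $\alpha\in(0,\infty)^d$ and $N\in\N$. Let $X$ have the Dirichlet law
$D_\alpha$, with density proportional to $\prod_ix_i^{\alpha_i-1}$ on
$\Delta=\{x\in[0,1]^d:|x|=1\}$. Given $X=x$, let $Z$ have the multinomial law
$B_x(r)=\binom Nr x^r$, where $r\in\N^d$ and $|r|=N$. The moments of these
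laws are
\begin{equation}\label{mom}
\int x^m\,D_\alpha(\dd x)=\frac{(\alpha)_{(m)}}{(|\alpha|)_{(|m|)}},
\qquad
\E\bigl[Z_{[m]}\mid X\bigr]=N_{[|m|]}X^m .
\end{equation}
The law of $Z$, and the posterior law of $X$ given $Z=r$, are
\begin{equation}\label{post}
\DM_\alpha(r;N)=\binom Nr\frac{(\alpha)_{(r)}}{(|\alpha|)_{(N)}},
\qquad
\frac{B_x(r)}{\DM_\alpha(r;N)}\,D_\alpha(\dd x)=D_{\alpha+r}(\dd x).
\end{equation}
Finally, the ratios $U_j=X_j/\bar X_{j-1}$, $j<d$, are independent, and $U_j$
is $\operatorname{beta}(\alpha_j,\bar\alpha_j)$.

\section{Jacobi polynomials in homogeneous form}\label{sec:jac}

For $a,b>0$ and $n\in\N$ put
\begin{equation}\label{J}
J_n^{a,b}(u,v)=\sum_{l=0}^n\kappa_l\,u^l(u+v)^{n-l},\qquad
\kappa_l=(-1)^n\frac{(a)_{(n)}}{(b)_{(n)}}\,
\frac{(-n)_{(l)}(n+a+b-1)_{(l)}}{(a)_{(l)}\,l!}.
\end{equation}
Then $R_n^{a,b}(x)=J_n^{a,b}(x,1-x)$ is the classical Jacobi polynomial on
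$[0,1]$, normalized by $R_n^{a,b}(1)=1$. These polynomials are orthogonal on
the $\operatorname{beta}(a,b)$ law, with squared norms
\begin{equation}\label{norm1}
\frac{n!\,(a)_{(n)}(a+b+n-1)_{(n)}}{(b)_{(n)}(a+b)_{(2n)}}
\end{equation}
(see \cite[Section 2.5]{AAR99}). For $n\in\N^{d-1}$ set
$b_j=\bar\alpha_j+2\bar n_j$ and
\begin{equation}\label{R}
R_n^\alpha(x)=\prod_{j=1}^{d-1}J_{n_j}^{\alpha_j,b_j}(x_j,\bar x_j).
\end{equation}
This is a homogeneous polynomial of degree $|n|$ in $x_1,\ldots,x_d$. On
$\Delta$ it is the Jacobi polynomial of \cite{GS11}.\footnote{We follow the
recursive definition in the proof of \cite[Proposition 3.2]{GS11}. In the
statement of that proposition, the exponent of $1-s_{j-1}$ should be $n_j$.
The constant $1/\zeta_n^\alpha$ is defined there, as here, as the squared
norm. The evaluation printed there omits the factors
$(\bar\alpha_j)_{(2\bar n_j)}/(\bar\alpha_{j-1})_{(2\bar n_j)}$ that appear
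in our proof of (\ref{zeta}).}
The following facts are classical \cite{Koo75,DX01}, and we include the usual
proof.

\begin{proposition}\label{prop:jac}
The $R_n^\alpha$ are mutually orthogonal under $D_\alpha$, and $R_n^\alpha$
is orthogonal to every polynomial of degree less than $|n|$. Moreover,
\begin{equation}\label{zeta}
\frac1{\zeta_n^\alpha}:=\E\bigl[R_n^\alpha(X)^2\bigr]
=\frac1{(|\alpha|)_{(2|n|)}}\prod_{j=1}^{d-1}
\frac{n_j!\,(\alpha_j)_{(n_j)}(\alpha_j+b_j+n_j-1)_{(n_j)}}{(b_j)_{(n_j)}}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\bar X_{j-1}=\prod_{i<j}(1-U_i)$, we have
\[
R_n^\alpha(X)=\prod_{j<d}R_{n_j}^{\alpha_j,b_j}(U_j)(1-U_j)^{\bar n_j},
\]
with independent factors. The weight $(1-U_j)^{2\bar n_j}$ turns the law of
$U_j$ into $(\bar\alpha_j)_{(2\bar n_j)}/(\bar\alpha_{j-1})_{(2\bar n_j)}$
times the $\operatorname{beta}(\alpha_j,b_j)$ law. If $j$ is the last index
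at which $n$ and $m$ differ, then $\bar n_j=\bar m_j$, so the $j$th factor of
$\E[R_n^\alpha R_m^\alpha]$ is zero. If $n=m$, then (\ref{norm1}) gives
(\ref{zeta}), because
$(\bar\alpha_{j-1})_{(2\bar n_j)}(\alpha_j+b_j)_{(2n_j)}
=(\bar\alpha_{j-1})_{(2\bar n_{j-1})}$ makes the product telescope. By a
count of dimensions, the $R_m^\alpha$ with $|m|<k$ span the polynomials of
degree less than $k$ on $\Delta$.
\end{proof}

\begin{remark}\label{rem:gem}
As observed in \cite{GS11}, the orthogonality argument works for any sequence
$X_j=U_j\prod_{i<j}(1-U_i)$ with independent
$\operatorname{beta}(\alpha_j,\beta_j)$ variables $U_j$. One takes
$b_j=\beta_j+2\bar n_j$, $\bar x_j=1-x_1-\cdots-x_j$ and finitely supported
indices $n$. This covers the $\operatorname{GEM}(\theta)$ law, where
$(\alpha_j,\beta_j)=(1,\theta)$, and its two-parameter version. Next, let $S$
be a $\operatorname{gamma}(\theta)$ variable independent of $X$, and let
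$L_i^a$ be the Laguerre polynomials orthogonal on $\operatorname{gamma}(a)$.
The variables
\begin{equation}\label{Lstar}
L_i^{\theta+2|n|}(S)\,S^{|n|}R_n(X)
\end{equation}
are orthogonal, because the weight $S^{2|n|}$ turns the law of $S$ into a
multiple of $\operatorname{gamma}(\theta+2|n|)$. When $X$ is
$\operatorname{GEM}(\theta)$, this is the system of \cite{GS11} for the
size-biased gamma process $SX$.
\end{remark}

\section{Multivariate Hahn polynomials}\label{sec:hahn}

\subsection{Posterior means and falling factorials}

For a polynomial $P(x)=\sum_mc_mx^m$, write
\[
P[r]=\sum_mc_m\,r_{[m]} .
\]

\begin{proposition}\label{prop:key}
Let $P$ be homogeneous of degree $k$, and orthogonal under $D_\alpha$ to all
polynomials of degree less than $k$. Then, for every $r\in\N^d$,
\begin{equation}\label{pm}
\int P(x)\,D_{\alpha+r}(\dd x)=\frac{P[r]}{(|\alpha|+|r|)_{(k)}}.
\end{equation}
\end{proposition}

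\begin{proof}
By (\ref{mom}), the integral is
$\sum_mc_m(\alpha+r)_{(m)}/(|\alpha|+|r|)_{(k)}$. So we must show that
\[
g(r)=\sum_mc_m(\alpha+r)_{(m)}-\sum_mc_m\,r_{[m]}
\]
is zero. As a polynomial in $r_1,\ldots,r_d$, it has degree less than $k$.

Let $r\in\N^d$ with $|r|<k$. The first sum vanishes, since by (\ref{post}) it
is a multiple of $\int P(x)x^r\,D_\alpha(\dd x)$. The second vanishes term by
term, since $r_{[m]}=0$ unless $m\le r$ in every coordinate. Hence $g(r)=0$.

Now write $g(r)=\sum_{|l|<k}g_l\,r_{[l]}$. If $l$ were a minimal index with
$g_l\ne0$, we would have $g(l)=g_l\,l!\ne0$. Therefore $g=0$.
\end{proof}

One rule suffices to evaluate $P[r]$. Let $Q$ be homogeneous of degree $k$ in
the variables $x_i$, $i\in I$. Raising $m_i$ by one multiplies $r_{[m]}$ by
$r_i-m_i$. Summing over $i\in I$ gives, for all $r\in\R^d$,
\begin{equation}\label{rule}
\Bigl(Q\sum_{i\in I}x_i\Bigr)[r]=\Bigl(\sum_{i\in I}r_i-k\Bigr)Q[r].
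\end{equation}

\subsection{Hahn polynomials in one variable}

Applying (\ref{rule}) to (\ref{J}), we define, for real $s$ and $M>-a-b$,
\begin{equation}\label{q1}
\tilde q_n^{a,b}(s;M):=\frac{J_n^{a,b}[s,M-s]}{(a+b+M)_{(n)}}
=\frac1{(a+b+M)_{(n)}}\sum_{l=0}^n\kappa_l\,s_{[l]}(M-l)_{[n-l]}.
\end{equation}
For an integer $M\ge n$ we have
$s_{[l]}(M-l)_{[n-l]}=M_{[n]}(-s)_{(l)}/(-M)_{(l)}$. So the sum in (\ref{q1})
is, term by term, a fixed multiple of the classical Hahn polynomial
\[
h_n^{a,b}(s;M)={}_3F_2(-n,\,n+a+b-1,\,-s;\;a,\,-M;\;1).
\]
At $s=M$ the sum equals $M_{[n]}\sum_l\kappa_l=M_{[n]}R_n^{a,b}(1)=M_{[n]}$.
Thus
\[
\tilde q_n^{a,b}(s;M)=\frac{M_{[n]}}{(a+b+M)_{(n)}}\,
\frac{h_n^{a,b}(s;M)}{h_n^{a,b}(M;M)} .
\]
By Proposition \ref{prop:key}, for $s=0,\ldots,M$ this is the mean of
$R_n^{a,b}$ under $\operatorname{beta}(a+s,b+M-s)$, which is the
representation in \cite[Proposition 5.1]{GS11}.

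\subsection{Polynomials on the Dirichlet-multinomial distribution}

Parts (ii) and (iii) below are Proposition 5.2 of \cite{GS11}. Part (i) is
the Bernstein--B\'ezier expansion, Corollary 5.4 there.

\begin{theorem}\label{thm:main}
Let $\lambda_k=N_{[k]}/(|\alpha|+N)_{(k)}$. For $n\in\N^{d-1}$ with
$|n|\le N$, and $r\in\N^d$ with $|r|=N$, put
\[
\tilde q_n^\alpha(r;N)
=\int R_n^\alpha(x)\frac{B_x(r)}{\DM_\alpha(r;N)}\,D_\alpha(\dd x)
=\int R_n^\alpha(x)\,D_{\alpha+r}(\dd x).
\]
\begin{enumerate}
\item[(i)] For $x\in\Delta$,
\[
\sum_{|r|=N}\tilde q_n^\alpha(r;N)B_x(r)=\lambda_{|n|}R_n^\alpha(x).
\]
\item[(ii)] Each $\tilde q_n^\alpha$ is a polynomial of degree $|n|$ in $r$.
Together they form a complete orthogonal system for $\DM_\alpha(\cdot\,;N)$,
with
\[
\E\bigl[\tilde q_n^\alpha(Z;N)\,\tilde q_m^\alpha(Z;N)\bigr]
=\frac{N_{[|n|]}}{(|\alpha|+N)_{(|n|)}}\,\frac{\delta_{nm}}{\zeta_n^\alpha}.
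\]
\item[(iii)] In terms of the one-dimensional polynomials (\ref{q1}),
\[
\tilde q_n^\alpha(r;N)=
\frac{\prod_{j=2}^{d-1}(\bar\alpha_{j-1}+\bar r_{j-1}+\bar n_j)_{(n_j)}}
{(|\alpha|+N)_{(\bar n_1)}}
\prod_{j=1}^{d-1}\tilde q_{n_j}^{\alpha_j,b_j}(r_j;\bar r_{j-1}-\bar n_j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The two integrals agree by (\ref{post}), and Proposition \ref{prop:key} gives
\begin{equation}\label{explicit}
\tilde q_n^\alpha(r;N)=\frac{R_n^\alpha[r]}{(|\alpha|+N)_{(|n|)}}.
\end{equation}

(i) By (\ref{explicit}) and (\ref{mom}),
$\E[\tilde q_n^\alpha(Z;N)\mid X]=\lambda_{|n|}R_n^\alpha(X)$.

(ii) Since $\tilde q_m^\alpha(Z;N)=\E[R_m^\alpha(X)\mid Z]$, part (i) gives
\[
\E\bigl[\tilde q_n^\alpha(Z;N)\,\tilde q_m^\alpha(Z;N)\bigr]
=\E\bigl[\tilde q_n^\alpha(Z;N)\,R_m^\alpha(X)\bigr]
=\lambda_{|n|}\E\bigl[R_n^\alpha(X)R_m^\alpha(X)\bigr].
\]
The degree is at most $|n|$ by (\ref{explicit}). It is not smaller by (i),
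since conditioning on $X$ does not raise degrees, by (\ref{mom}). The system
is complete because there are as many indices $n$ as points $r$.

(iii) Let $Q$ be the product of the factors of (\ref{R}) after the $j$th. It
is homogeneous of degree $\bar n_j$ in $x_{j+1},\ldots,x_d$, so (\ref{rule})
gives
$(x_j^s\,\bar x_j^{\,t}\,Q)[r]=(r_j)_{[s]}(\bar r_j-\bar n_j)_{[t]}\,Q[r]$.
Removing the factors one at a time, we get
\begin{equation}\label{prod}
R_n^\alpha[r]=\prod_{j=1}^{d-1}
J_{n_j}^{\alpha_j,b_j}[r_j,\bar r_j-\bar n_j].
\end{equation}
By the definition (\ref{q1}), the $j$th factor equals
$(\bar\alpha_{j-1}+\bar r_{j-1}+\bar n_j)_{(n_j)}\,
\tilde q_{n_j}^{\alpha_j,b_j}(r_j;\bar r_{j-1}-\bar n_j)$.
Insert this in (\ref{explicit}). For $j=1$, the rising factorial cancels the
last $n_1$ factors of $(|\alpha|+N)_{(|n|)}$.
\end{proof}

\subsection{Negative parameters}

The integrals require $\alpha_i>0$. The polynomials extend to all real
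parameters, as in \cite[Remark 5.3]{GS11}, once denominators are cleared. By
(\ref{J}) and (\ref{prod}),
\[
H_n(r):=R_n^\alpha[r]\prod_{j<d}(b_j)_{(n_j)}
\]
is a polynomial in $\alpha$ as well as in $r$.

\begin{corollary}
For every $\alpha\in\R^d$ and $|n|,|m|\le N$,
\begin{multline*}
\sum_{|r|=N}\binom Nr(\alpha)_{(r)}H_n(r)H_m(r)\\
=\delta_{nm}\,N_{[|n|]}\,(|\alpha|+2|n|)_{(N-|n|)}
\prod_{j<d}n_j!\,(\alpha_j)_{(n_j)}(b_j)_{(n_j)}
(\alpha_j+b_j+n_j-1)_{(n_j)}.
\end{multline*}
\end{corollary}

\begin{proof}
For $\alpha\in(0,\infty)^d$ this is Theorem \ref{thm:main}(ii), rewritten
with (\ref{post}), (\ref{zeta}) and (\ref{explicit}). Both sides are
polynomials in $\alpha$.
\end{proof}

Take $\alpha=-\varepsilon$ with $\varepsilon\in\N^d$ and
$|\varepsilon|\ge N$. After division by $(-|\varepsilon|)_{(N)}$, the weights
are the hypergeometric probabilities
$\prod_i\binom{\varepsilon_i}{r_i}\big/\binom{|\varepsilon|}{N}$. Some of the
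$H_n$ may then vanish on the support; see \cite{IX20} for this case.

\section{Multiple Laguerre and Meixner polynomials}\label{sec:meix}

The same two expectations give the Meixner systems of
\cite[Section 6]{GS11}. Fix $p\in(0,1)$. Let $Y_1,\ldots,Y_d$ be independent
gamma variables with shapes $\alpha_i$ and scale $1$. Given $Y$, let the
$Z_i$ now be independent Poisson variables with means $pY_i/(1-p)$. Then the
$Z_i$ are independent negative binomial $(\alpha_i,p)$ variables. Given
$Z=r$, the $Y_i$ are independent gamma variables with shapes $\alpha_i+r_i$
and scale $1-p$. We write $\widetilde F(r)=\E[F(Y)\mid Z=r]$.

Let $L_n^a(y)=\frac{(a)_{(n)}}{n!}\,{}_1F_1(-n;a;y)$. Its mean under the gamma
law with shape $a+s>0$ and scale $1-p$ is
\begin{equation}\label{meix}
\widetilde M_n^{a,p}(s):=\frac{(a)_{(n)}}{n!}\,{}_2F_1(-n,a+s;a;1-p)
=p^n\frac{(a)_{(n)}}{n!}\,{}_2F_1\Bigl(-n,-s;a;\frac{p-1}p\Bigr),
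\end{equation}
a multiple of the classical Meixner polynomial. The last equality takes the
place of (\ref{key}). It is Pfaff's transformation
${}_2F_1(A,B;C;z)=(1-z)^{-A}{}_2F_1(A,C-B;C;z/(z-1))$
\cite[Theorem 2.2.5]{AAR99}.

Two orthogonal bases of the polynomials in $Y$ are
\[
L_m^\alpha(y)=\prod_{i=1}^dL_{m_i}^{\alpha_i}(y_i)
\quad\text{and}\quad
L_{n,l}^{*}(y)=L_l^{|\alpha|+2|n|}(|y|)\,R_n^\alpha(y),
\]
with $m\in\N^d$, $n\in\N^{d-1}$ and $l\in\N$. The second is (\ref{Lstar})
with $S=|Y|$ and $X=Y/|Y|$. Those of degree $k$ in either basis span the same
space $W_k$, the orthogonal polynomials of degree $k$.

\begin{proposition}
For $F\in W_k$ and every polynomial $G$,
\begin{equation}\label{iso}
\E\bigl[\widetilde F(Z)\mid Y\bigr]=p^kF(Y),\qquad
\E\bigl[\widetilde F(Z)\widetilde G(Z)\bigr]=p^k\,\E[F(Y)G(Y)].
\end{equation}
In particular, the posterior mixtures
\[
\widetilde L_m^\alpha(r)=\prod_{i=1}^d\widetilde M_{m_i}^{\alpha_i,p}(r_i),
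\qquad
\widetilde L_{n,l}^{*}(r)=(1-p)^{|n|}R_n^\alpha[r]\,
\widetilde M_l^{|\alpha|+2|n|,p}(|r|-|n|)
\]
are two orthogonal polynomial systems for the law of $Z$. They are connected
by
\begin{equation}\label{conn}
\widetilde L_{n,l}^{*}
=(-1)^{|n|}\sum_{|m|=|n|+l}R_n^\alpha[m]\,\widetilde L_m^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
The formula for $\widetilde L_m^\alpha$ follows from (\ref{meix}) and
independence. Since $\E[(Z_i)_{[j]}\mid Y]=(pY_i/(1-p))^j$, the last form in
(\ref{meix}) gives the first identity of (\ref{iso}) for $F=L_m^\alpha$, and
so for all $F\in W_k$. The second follows as in Theorem \ref{thm:main}(ii).

Given $Z=r$, the vector $Y/|Y|$ has law $D_{\alpha+r}$ and is independent of
$|Y|$. The weight $|Y|^{|n|}$ has mean
$(1-p)^{|n|}(|\alpha|+|r|)_{(|n|)}$, and it raises the shape of $|Y|$ to
$(|\alpha|+2|n|)+(|r|-|n|)$. So (\ref{pm}) and (\ref{meix}) give the formula
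for $\widetilde L_{n,l}^*$.

An element of $W_k$ is determined by its terms of degree $k$. For
$L_m^\alpha$ this is $(-1)^{|m|}y^m/m!$. For $L_{n,l}^*$ it is
\[
\frac{(-1)^l}{l!}\,|y|^lR_n^\alpha(y)
=(-1)^l\sum_{|m|=|n|+l}R_n^\alpha[m]\,\frac{y^m}{m!},
\]
by (\ref{rule}) and because the coefficient of $y^m$ in a homogeneous
polynomial $Q$ of degree $|m|$ is $Q[m]/m!$. Hence (\ref{conn}) holds without
the tildes, which is the known convolution formula for Laguerre polynomials
(see \cite{KV98}). Taking posterior means completes the proof.
\end{proof}

\begin{remark}
The factor $p^k$ in (\ref{iso}) should also appear in the inner products
stated in \cite[Proposition 6.2(iii)]{GS11}.
\end{remark}

\end{document}
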